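\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\neff}{n_{\mathrm{eff}}}

\title{Effective Sample Size of Markov Chains on Trees\\ via Trimmed U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many independent observations a Markov chain indexed by a tree is worth for inference on its invariant law. For any tree, any set of observed vertices, and kernels that converge uniformly at rate $\lambda$, the answer is, up to constants, the capacity of the observed set for the kernel $\lambda^{d(u,v)/2}$. Every testing problem that can be solved from a small multiple of this many independent observations can be solved from the chain, on any state space and from any initial law. Some problem that can be solved from a large multiple cannot. On a $b$-ary tree with $N$ vertices the effective sample size has order $N$, $N/\log N$ or $N^{\log_b(1/\lambda)}$ according as $b\lambda<1$, $b\lambda=1$ or $b\lambda>1$. The transition thus differs from the known threshold $b\lambda^2=1$ for sample averages. Our tests are U-statistics with signed weights, in which each Hoeffding component is trimmed at its own scale. We also show that first converting the data into nearly independent draws loses a power of $N$ whenever $b\lambda^2<1$.
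\end{abstract}

\section{Introduction}

Consider observations $X_V=\{X_v\}_{v\in V}$ attached to some of the vertices of a known finite rooted tree. The state of each vertex is drawn from $Q(x,\cdot)$, where $x$ is the state of its parent and $Q$ is an unknown Markov kernel with invariant law $\pi$. The problem is to test
\[
\mathcal H_0:\ \pi\in\cP_0\qquad\text{against}\qquad \mathcal H_1:\ \pi\in\cP_1,
\]
where $\cP_0$ and $\cP_1$ are arbitrary families of distributions. Markov chains indexed by trees [Benjamini and Peres (1994)] are the standard model for cell lineages and for respondent-driven sampling. For independent data, optimal tests are known for a great many choices of $\cP_0$ and $\cP_1$. One would like to know how large the tree must be for these guarantees to carry over.

The existing theory treats particular statistics, mainly averages. Guyon (2007) proved limit theorems on the binary tree, and Weibel (2024) proved an ergodic theorem for trees of arbitrary shape. Rohe (2019) computed the variance of the sample mean for reversible chains. He found that the design effect changes behavior at $b\lambda^2=1$, where $b$ is the branching rate and $\lambda$ is the second eigenvalue. Roch and Rohe (2018) showed that, for a fixed finite reversible chain on the binary tree, generalized least squares restores a variance of order $1/N$. A second threshold appears in the deviation inequalities of Bitseki Penda, Djellout and Guillin (2014), which change form when the uniform ergodicity rate $\lambda$ on the binary tree crosses $1/2$. Bitseki Penda, Hoffmann and Olivier (2017) obtained the density estimation rates of independent data, up to logarithms, assuming $\lambda<1/2$, a condition they describe as crucial for their proofs. These results leave open which threshold governs inference in general. They also do not cover nonlinear problems such as goodness of fit or entropy estimation on large alphabets. The usual general tool is to reduce to independent data by blocking or thinning, as in Yu (1994). On a tree this discards all but a polynomially small fraction of the sample.

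In this paper we answer the question for every tree. Suppose that $Q^j(x,\cdot)$ is within $A\lambda^j$ of $\pi$ in total variation, for all $x$ and $j$. Let $\neff(V)$ be the largest $m$ such that every testing problem solvable from $m$ independent draws from $\pi$ is also solvable from $X_V$. Define
\begin{equation}\label{eq:cap}
\Cp(V)=\Big\{\min_{\mu}\sum_{u,v\in V}\mu(u)\mu(v)\,\lambda^{d(u,v)/2}\Big\}^{-1},
\end{equation}
where $d$ is the graph distance and $\mu$ ranges over probability vectors on $V$. We prove that, for a universal $c>0$,
\[
\lfloor cA^{-6}\,\Cp(V)\rfloor\ \le\ \neff(V)\ <\ 500\,\Cp(V).
\]
The constants do not depend on the tree, on $\lambda$ or on the state space. On the $b$-ary tree, the data are worth a constant fraction of their size exactly when $b\lambda<1$. As far as we know, neither inequality was available before, even for the binary tree.

To obtain the first inequality, we estimate the rejection probability that a given test would have on $m$ independent observations. This is the mean of a kernel of order $m$. Removing index pairs that lie close together is an established way to reduce the bias of a statistic under dependence; see Wang, Zhu, Volgushev and Shao (2022) for trimmed U-statistics of order two, and Pananjady, Muthukumar and Thangaraj (2024) for the missing mass. In our setting $m$ may be comparable to $|V|$, so there is no room to keep $m$ vertices far apart. We show that it is enough for the Hoeffding component of order $n$ to use vertices that are about as far apart as $n$ vertices can be. The components depend on the unknown $\pi$ and cannot be trimmed one by one. Our main step is a choice of signed weights, free of $\pi$, that trims all of them at once. The weights come from repeated Taylor expansion about a pilot, a device used in a different form by Robins, Li, Tchetgen and van der Vaart (2008). The second inequality uses the percolation estimate of Lyons (1992).

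Section~\ref{sec:stat} constructs the statistic and Section~\ref{sec:theory} states its properties and the matching lower bound. Section~\ref{sec:regular} specializes to regular trees, and Section~\ref{sec:concl} lists some remaining questions. All proofs are in the supplement that follows the references.

We use the following notation. The root is $o$, the depth of $v$ is $|v|$, and a generation is the set of all vertices of a given depth. The last common ancestor of $u$ and $v$ is $u\wedge v$. We write $d_{TV}(P,P')=\sup_B|P(B)-P'(B)|$. For a polynomial $q$, $\|q\|_1$ is the sum of the absolute values of its coefficients, and $y^I=\prod_{i\in I}y_i$. A polynomial is multi-affine if it has degree at most one in each variable. Hilbert spaces are real and separable.

\section{Test statistics for tree-indexed data}\label{sec:stat}

\subsection{Capacity}

Fix $\lambda\in(0,1)$ and a nonempty set $V$ of vertices. Put
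\[
K(u,v)=\lambda^{d(u,v)/2},\qquad \cE=1/\Cp(V).
\]
We call the double sum in \eqref{eq:cap} the energy of $\mu$, and we call a minimizer an equilibrium measure. From now on $\mu$ is an equilibrium measure. Moving a little mass toward a vertex $v\in V$ cannot lower the energy, so $\sum_u\mu(u)K(u,v)\ge\cE$. The $\mu$-average of the left side is $\cE$. Hence
\begin{equation}\label{eq:pot}
\sum_u\mu(u)K(u,v)=\cE\qquad\text{whenever }\mu(v)>0.
\end{equation}

\subsection{Construction of the statistic}

Let $\cX$ be the state space and let $\varphi$ be a bounded symmetric function on $\cX^m$. The target is
\[
f(\pi)=\int\varphi\,d\pi^{\otimes m}.
\]
For a test $\varphi$, this is its rejection probability under independent sampling. The estimator is built in two steps.

\medskip\noindent
\textbf{Step 1: Trimming at decreasing scales.}
Draw vertices $\xi_1,\dots,\xi_{4m}$, independently of the data, as follows. Given the earlier ones, $\xi_i$ has law $\mu$ conditioned on the set
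\[
\{v:\ K(v,\xi_j)\le 2i\cE\ \text{ for all } j<i\}.
\]
By \eqref{eq:pot} and Markov's inequality, each $j<i$ excludes a set of $\mu$-mass at most $1/(2i)$. Less than half of the mass is therefore excluded, and
\begin{equation}\label{eq:design}
P(\xi_i=v\mid\xi_1,\dots,\xi_{i-1})\le2\mu(v),\qquad
K(\xi_i,\xi_j)\le 8n\cE\quad\text{for distinct } i,j\le4n.
\end{equation}
Thus the first few vertices are far apart, while later ones are allowed to come closer.

\medskip\noindent
\textbf{Step 2: Signed weights.}
We want the component of order $n$ to involve only $\xi_1,\dots,\xi_{4n}$. The next lemma provides weights with this property. Write $\partial=\sum_i\partial/\partial y_i$.

\begin{lemma}\label{lem:poly}
There are polynomials $q_0=1,q_1,q_2,\dots$ such that, for every $n\ge1$, $q_n$ is multi-affine and homogeneous of degree $n$, depends only on $y_1,\dots,y_{4n}$, and satisfies
\[
\partial q_n=nq_{n-1},\qquad \|q_n\|_1\le27^n.
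\]
\end{lemma}

The proof is explicit and gives $q_1=y_1$ and $q_2=y_1y_2+y_1y_3-y_2y_3$. Write $q_n=\sum_{|I|=n}c_Iy^I$. Our statistic is
\begin{equation}\label{eq:U}
U(\varphi)=\sum_{|I|=m}c_I\;\E_\xi\,\varphi\big(X_{\xi_i}:i\in I\big),
\end{equation}
where $\E_\xi$ averages over the vertices drawn in Step 1. It is a weighted U-statistic whose weights depend only on the tree, $V$, $\lambda$ and $m$. If $\varphi$ is a test, we reject $\mathcal H_0$ when $U(\varphi)>1/2$.

\section{Theoretical properties}\label{sec:theory}

Let $\cM(A,\lambda)$ be the class of chains that satisfy the following conditions, where $A\ge1$.

\begin{assumption}\label{ass}
The states take values in a measurable space $\cX$, and the law of $X_o$ is arbitrary.
\begin{enumerate}
\item[A.1] Given the states at depths $0,\dots,j$, the states at depth $j+1$ are independent. Each has law $Q(x,\cdot)$, where $x$ is the state of its parent.
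\item[A.2] $Q$ has an invariant law $\pi$, and $\sup_x d_{TV}(Q^j(x,\cdot),\pi)\le A\lambda^j$ for all $j\ge0$.
\end{enumerate}
\end{assumption}

\begin{remark}[Discussion of the assumptions]
Condition A.2 is uniform geometric ergodicity. We do not assume reversibility, stationarity, transition densities or bounded degrees. Hidden Markov models on trees are included: apply the results to the pair of hidden state and observation, with $\varphi$ depending only on the observations. Siblings may also be dependent, as in bifurcating Markov chains, at the price of replacing $A$ by $A/\lambda$; see Remark~\ref{rem:sib}.
\end{remark}

\subsection{Properties of the statistic}

Throughout, $C_0=2\cdot10^8$. We have not tried to optimize this constant.

\begin{theorem}\label{th:mse}
Let Assumption~\ref{ass} hold, and let $\varphi$ be a symmetric measurable map from $\cX^m$ to the unit ball of a Hilbert space. If $C_0A^6m\le\Cp(V)$, then
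\[
\E\|U(\varphi)-f(\pi)\|^2\le \frac{C_0A^6m}{\Cp(V)}.
\]
\end{theorem}

Since $\varphi$ is arbitrary, the theorem applies to any procedure designed for independent data.

\begin{corollary}\label{cor:transfer}
The following bounds hold for every chain in $\cM(A,\lambda)$ whose invariant law lies in the model under consideration.
\begin{enumerate}
\item Suppose that a test of $\cP_0$ against $\cP_1$ from $m$ independent observations has both error probabilities at most $\delta<1/2$. Then a test based on $X_V$ has both error probabilities at most
\[
\frac{C_0A^6m}{(1/2-\delta)^2\,\Cp(V)}.
\]
\item Let $\theta(\pi)$ be a parameter with values in a Hilbert space, and let $r>0$. Suppose that an estimator from $m$ independent observations is within $r$ of $\theta(\pi)$ with probability at least $0.9$, for every $\pi$ in a family $\cP$. Then an estimator based on $X_V$ is within $4r$ of $\theta(\pi)$ with probability at least $1-25C_0A^6m/\Cp(V)$.
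\end{enumerate}
\end{corollary}

\subsection{The effective sample size}

Call a testing problem \emph{solvable} from given data if some test, possibly randomized, has both error probabilities at most $1/3$. For the data $X_V$, this must hold for all chains in $\cM(A,\lambda)$ with $\pi\in\cP_0\cup\cP_1$. Let $\neff(V)$ be the largest $m$ such that every problem, on every state space, that is solvable from $m$ independent observations is solvable from $X_V$. If there is no such $m\ge1$, put $\neff(V)=0$.

The next result shows that the capacity cannot be replaced by anything of larger order, on any tree.

\begin{theorem}\label{th:lower}
For every tree, every $V$ and every $\lambda\in(0,1)$, there is a finite state space containing a state $*$ with the following property. Every test of
\begin{equation}\label{eq:rare}
\mathcal H_0:\ \pi(*)=0\qquad\text{against}\qquad\mathcal H_1:\ \pi(*)\ge\frac1{384\,\Cp(V)}
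\end{equation}
based on $X_V$ has error probability greater than $1/3$ at some stationary chain in $\cM(1,\lambda)$.
\end{theorem}

With $m\ge500\,\Cp(V)$ independent observations, problem \eqref{eq:rare} is solved by rejecting when $*$ is seen, because $e^{-500/384}<1/3$. Combining this with Corollary~\ref{cor:transfer} for $\delta=1/3$ gives the main result.

\begin{theorem}\label{th:main}
For every finite rooted tree, every nonempty set $V$ of vertices, every $A\ge1$ and every $\lambda\in(0,1)$,
\[
\Big\lfloor\frac{\Cp(V)}{108\,C_0A^6}\Big\rfloor\le\neff(V)<500\,\Cp(V).
\]
\end{theorem}

\begin{remark}[Comparison with Rohe (2019)]\label{rem:rohe}
Let $G(z)=|V|^{-2}\sum_{u,v\in V}z^{d(u,v)}$. Rohe expresses the variance of the sample mean through the values of $G$ at the eigenvalues of $Q$. Under Assumption~\ref{ass}, conditioning on $X_{u\wedge v}$ likewise shows that the sample mean of a function bounded by one has mean squared error at most $4A^2G(\lambda)$. Taking $\mu$ uniform in \eqref{eq:cap} gives $\Cp(V)\ge1/G(\sqrt\lambda)$. Passing from one bounded average to all testing problems therefore replaces $\lambda$ by $\sqrt\lambda$, and uniform weights by optimal ones. Theorem~\ref{th:lower} is consistent with Roch and Rohe (2018), whose result concerns a fixed chain and a fixed function.
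\end{remark}

\section{Application to regular trees}\label{sec:regular}

In this section the tree is the complete $b$-ary tree of depth $L\ge1$, with $b\ge2$. We put $N=b^L$ and $a=\log_b(1/\lambda)$.

\begin{corollary}\label{cor:reg}
If $V$ is the last generation, then $\Cp(V)$ lies between $N/\kappa$ and $2N/\kappa$, where $\kappa=\sum_{j=0}^L(b\lambda)^j$. If $V$ is the last generation or the whole tree, then as $L\to\infty$ with $A,b,\lambda$ fixed,
\[
\neff(V)\asymp
\begin{cases}
N, & b\lambda<1,\\
N/\log N, & b\lambda=1,\\
N^{a}, & b\lambda>1.
\end{cases}
\]
\end{corollary}

On the binary tree, $\lambda<1/2$ is thus exactly the condition under which all testing problems retain their sample complexity up to a constant. For $1/b<\lambda<1/\sqrt b$, bounded averages converge at the usual rate, and yet the effective sample size is smaller than $N$ by a power.

It is natural to ask whether Corollary~\ref{cor:reg} could be proved by extracting a nearly independent sample from the tree. It cannot.

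\begin{proposition}\label{prop:sim}
Let $V$ be the last generation. Suppose that for every finite $\cX$ there is a randomized map from $\cX^V$ to $\cX^m$ whose output is within $1/4$ of $\pi^{\otimes m}$ in total variation, for every stationary chain in $\cM(1,\lambda)$. Then $m\le4b\,N^{2a/(1+2a)}$.
\end{proposition}

If $b\lambda^2<1$, then $a>1/2$ and $2a/(1+2a)<\min(1,a)$. In this range the statistic \eqref{eq:U} improves by a power of $N$ on every reduction that simulates independent data, including thinning.

\begin{example}
Let $\cX$ have $k$ elements and let $b\lambda<1$. With independent data, $O(\sqrt k)$ observations suffice to test uniformity at a fixed total variation distance [Paninski (2008)], and $O(k/\log k)$ suffice to estimate the entropy to a fixed accuracy [Wu and Yang (2016)]. By Corollaries~\ref{cor:transfer} and~\ref{cor:reg}, trees with $O(\sqrt k)$ and $O(k/\log k)$ vertices suffice for the same tasks. These orders are optimal, since independent sampling belongs to $\cM(A,\lambda)$. A reduction as in Proposition~\ref{prop:sim} would raise both sample sizes to the power $1+1/(2a)$.
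\end{example}

\section{Summary and Conclusion}\label{sec:concl}

We have identified the effective sample size of a uniformly ergodic Markov chain on a tree with a capacity. One weighted U-statistic attains it for all testing problems, and the detection of a rare state shows that it cannot be improved.

Several questions remain. First, the effective sample size is a worst case over problems, and a particular problem may be easier. Second, the chains in Theorem~\ref{th:lower} are in general not reversible, and we do not know the answer when only reversible kernels are allowed. Third, \eqref{eq:U} has exponentially many terms and our constants are large, so the results concern sample size and not computation. Finally, our error bounds decay like $m/\Cp(V)$. It would be useful to know when exponentially small error probabilities also carry over.

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

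Benjamini, I., Pemantle, R. and Peres, Y. (1995). Martin capacity for Markov chains. \emph{Ann. Probab.} 23, 1332--1346.

Benjamini, I. and Peres, Y. (1994). Markov chains indexed by trees. \emph{Ann. Probab.} 22, 219--243.

Bitseki Penda, S. V., Djellout, H. and Guillin, A. (2014). Deviation inequalities, moderate deviations and some limit theorems for bifurcating Markov chains with application. \emph{Ann. Appl. Probab.} 24, 235--291.

Bitseki Penda, S. V., Hoffmann, M. and Olivier, A. (2017). Adaptive estimation for bifurcating Markov chains. \emph{Bernoulli} 23, 3598--3637.

Guyon, J. (2007). Limit theorems for bifurcating Markov chains. Application to the detection of cellular aging. \emph{Ann. Appl. Probab.} 17, 1538--1569.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 293--325.

Lyons, R. (1992). Random walks, capacity and percolation on trees. \emph{Ann. Probab.} 20, 2043--2088.

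Pananjady, A., Muthukumar, V. and Thangaraj, A. (2024). Just Wing It: near-optimal estimation of missing mass in a Markovian sequence. arXiv:2404.05819.

Paninski, L. (2008). A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory} 54, 4750--4755.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. In \emph{Probability and Statistics: Essays in Honor of David A. Freedman}, 335--421. IMS.

Roch, S. and Rohe, K. (2018). Generalized least squares can overcome the critical threshold in respondent-driven sampling. \emph{Proc. Natl. Acad. Sci. USA} 115, 10299--10304.

Rohe, K. (2019). A critical threshold for design effects in network sampling. \emph{Ann. Statist.} 47, 556--582.

Wang, R., Zhu, C., Volgushev, S. and Shao, X. (2022). Inference for change points in high-dimensional data via selfnormalization. \emph{Ann. Statist.} 50, 781--806.

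Weibel, J. (2024). Ergodic theorem for branching Markov chains indexed by trees with arbitrary shape. arXiv:2403.16505.

Wu, Y. and Yang, P. (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory} 62, 3702--3720.

Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22, 94--116.

\endgroup

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}\Large\bf Supplement\end{center}

Section~\ref{s:upper} proves the results about the statistic, Section~\ref{s:lower} proves the lower bound, and Section~\ref{s:reg} treats regular trees.

\section{Proofs for the statistic}\label{s:upper}

We use the decomposition of Hoeffding (1948). For $0\le n\le m$ define
\[
\varphi_n(x_1,\dots,x_n)=\int\varphi\;d\big[(\delta_{x_1}-\pi)\otimes\cdots\otimes(\delta_{x_n}-\pi)\otimes\pi^{\otimes(m-n)}\big].
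\]
Then $\varphi_0=f(\pi)$, and each $\varphi_n$ is symmetric and integrates to zero against $\pi$ in each argument. Writing $\delta_x=\pi+(\delta_x-\pi)$ gives
\begin{equation}\label{eq:hoef}
\varphi(x_i:i\in I)=\sum_{H\subset I}\varphi_{|H|}(x_i:i\in H),\qquad |I|=m.
\end{equation}
For $0\le r\le n$ and any fixed $x_1,\dots,x_r$, we also have
\begin{equation}\label{eq:section}
\|\varphi_n(x_1,\dots,x_r,\cdot)\|^2_{L^2(\pi^{\otimes(n-r)})}\le4^r\binom{m-r}{n-r}^{-1}.
\end{equation}
To see this, integrate the first $r$ arguments of $\varphi$ against $\bigotimes_{i\le r}(\delta_{x_i}-\pi)$. The result is a symmetric function of $m-r$ variables, bounded in norm by $2^r$. Its Hoeffding components of order $n-r$ are $\binom{m-r}{n-r}$ orthogonal copies of $\varphi_n(x_1,\dots,x_r,\cdot)$, so Bessel's inequality gives \eqref{eq:section}.

The main estimate is the following proposition, proved in Section~\ref{s:key}. For $w\in V^n$ we write $X_w=(X_{w_1},\dots,X_{w_n})$.

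\begin{proposition}\label{prop:key}
Let $1\le n\le m$ and $m\cE\le1/128$. Let $p$ be a probability vector on $V^n$ such that $p(w)\le2^n\prod_i\mu(w_i)$, and such that $K(w_i,w_j)\le8n\cE$ for all $i\ne j$ whenever $p(w)>0$. Then
\[
\binom mn^2\,\E\Big\|\sum_wp(w)\varphi_n(X_w)\Big\|^2\le4\,(14000\,A^6m\cE)^n.
\]
\end{proposition}

\subsection{Proof of Lemma~\ref{lem:poly}}

Put $q_0=1$ and $q_1=y_1$. Suppose that $D$ is a power of two and that $q_0,\dots,q_D$ have been constructed from the first $2D-1$ variables. Take the next $2D$ variables. For $0\le j\le2D$, let $e_j$ be the average of all products of $j$ distinct ones among them. Then $\|e_j\|_1=1$ and $\partial e_j=je_{j-1}$.

For $D\le n\le2D$, consider the Taylor polynomial of $x^n$ of degree $D$ about $z$,
\[
P_n(x,z)=\sum_{k=0}^D\binom nk(x-z)^kz^{n-k}.
\]
We have $P_D=x^D$ and $\|P_n\|_1\le3^n$. Moreover $(\partial_x+\partial_z)P_n=nP_{n-1}$ for $n>D$.

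Let $\Lambda$ be the linear map that sends $x^iz^j$ to $q_ie_j$, for $i\le D$ and $j\le2D$. By the product rule, $\partial\Lambda=\Lambda(\partial_x+\partial_z)$. Define $q_n=\Lambda P_n$ for $D<n\le2D$. Since $\Lambda P_D=q_D$, we obtain $\partial q_n=nq_{n-1}$. The polynomial $q_n$ is homogeneous of degree $n$. It is multi-affine because $q_i$ and $e_j$ use different variables, and it uses only the first $4D-1<4n$ variables.

Finally let $M_D=\max_{i\le D}\|q_i\|_1$. For $D<n\le2D$ we have $\|q_n\|_1\le3^nM_D$. Hence $M_{2D}\le9^DM_D$, and $M_D\le9^D$ by induction. Therefore $\|q_n\|_1\le3^n9^D\le27^n$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:mse}}

By Lemma~\ref{lem:poly} and Taylor's formula,
\[
q_m(1+y_1,1+y_2,\dots)=\sum_{j=0}^m\frac{\partial^jq_m(y)}{j!}=\sum_{n=0}^m\binom mnq_n(y).
\]
Comparing coefficients of $y^H$ gives
\[
\sum_{I\supset H,\ |I|=m}c_I=\binom m{|H|}c_H.
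\]
Substituting \eqref{eq:hoef} into \eqref{eq:U}, we obtain
\begin{equation}\label{eq:exp}
U(\varphi)-f(\pi)=\sum_{n=1}^m\binom mn\sum_{|H|=n}c_H\;\E_\xi\,\varphi_n(X_{\xi_i}:i\in H).
\end{equation}
If $|H|=n$ and $c_H\ne0$, then $H\subset\{1,\dots,4n\}$. By \eqref{eq:design} and successive conditioning, the law of $(\xi_i)_{i\in H}$ satisfies the conditions of Proposition~\ref{prop:key}.

Put $x^2=27^2\cdot14000\,A^6m\cE$. The hypothesis of the theorem gives $x\le1/2$ and $m\cE\le1/128$. Minkowski's inequality in \eqref{eq:exp}, together with $\|q_n\|_1\le27^n$, yields
\[
\big(\E\|U(\varphi)-f(\pi)\|^2\big)^{1/2}\le2\sum_{n\ge1}x^n\le4x.
\]
Since $16x^2\le C_0A^6m\cE$, the proof is complete. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:transfer}}

Both statements are trivial unless $C_0A^6m\le\Cp(V)$, so we assume this.

For the first part, let $\varphi\in[0,1]$ be the rejection probability of the given test, averaged over permutations of the observations. Then $f(\pi)\le\delta$ on $\cP_0$ and $f(\pi)\ge1-\delta$ on $\cP_1$. The rule $U(\varphi)>1/2$ errs only if $|U(\varphi)-f(\pi)|\ge1/2-\delta$. Now apply Theorem~\ref{th:mse} and Markov's inequality.

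For the second part, the Gaussian kernel is positive definite on a Hilbert space. So there is a continuous map $\Phi$ into the unit sphere of another Hilbert space with
\[
\langle\Phi(s),\Phi(t)\rangle=\exp\{-\|s-t\|^2/(4r^2)\}.
\]
Let $\hat\theta$ be the given estimator, and let $\varphi$ be $\Phi(\hat\theta)$ averaged over permutations and over any randomization. Then
\[
\langle f(\pi),\Phi(\theta(\pi))\rangle\ge0.9e^{-1/4}>0.7,
\]
while $\|t-\theta(\pi)\|>4r$ implies
\[
\langle f(\pi),\Phi(t)\rangle\le0.1+e^{-9/4}<0.21.
\]
Output the first $t$ in a fixed dense sequence with $\langle U(\varphi),\Phi(t)\rangle>0.45$, or zero if there is none. If $\|U(\varphi)-f(\pi)\|\le1/5$, such a $t$ exists and lies within $4r$ of $\theta(\pi)$. Theorem~\ref{th:mse} and Markov's inequality complete the proof. \hfill$\Box$

\subsection{Proof of Proposition~\ref{prop:key}}\label{s:key}

Fix $w,w'\in V^n$. We call the $2n$ entries of these two tuples \emph{slots}, and we write $v_s$ for the vertex in slot $s$. Different slots may hold the same vertex.

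A \emph{configuration} consists of a set $B_0$ of slots, possibly empty, and a partition of the remaining slots into blocks of size at least two. For such a block $B$, let $\ell(B)$ be the number of edges in the smallest subtree containing $\{v_s:s\in B\}$. Let $\ell(B_0)$ be the number of edges in the smallest subtree containing $\{v_s:s\in B_0\}$ and the root.

A block of the partition is a \emph{link} if it consists of exactly one slot of $w$ and one slot of $w'$. The other blocks, together with $B_0$, are \emph{defects}. The defects contain the same number of slots from each tuple, and we denote this number by $r$. There are then $n-r$ links.

\begin{lemma}\label{lem:config}
We have
\[
\big|\E\langle\varphi_n(X_w),\varphi_n(X_{w'})\rangle\big|
\le(2A)^{6n}\sum_{\text{configurations}}4^r\binom{m-r}{n-r}^{-1}
\prod_{\text{links }\{s,s'\}}K(v_s,v_{s'})\prod_{\text{defects }B}\lambda^{\ell(B)}.
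\]
\end{lemma}

\begin{proof}
Let $\Pi(x,\cdot)=\pi$ and $\Delta_j=Q^j-\Pi$ for $j\ge0$, where $Q^0$ is the identity. Then
\begin{equation}\label{eq:Delta}
\Delta_j1=0,\qquad\pi\Delta_j=0,\qquad\Delta_i\Delta_j=\Delta_{i+j}.
\end{equation}
By A.2, the signed measure $\Delta_j(x,\cdot)$ has total variation norm at most $2A\lambda^j$. Its variation is dominated by $Q^j(x,\cdot)+\pi$. The Cauchy--Schwarz inequality therefore gives
\[
|\Delta_jg(x)|^2\le2A\lambda^j\{Q^jg^2(x)+\pi(g^2)\}.
\]
Integrating against $\pi$, we obtain
\begin{equation}\label{eq:L2}
\|\Delta_j\|_{L^2(\pi)\to L^2(\pi)}\le2\sqrt A\,\lambda^{j/2}.
\end{equation}

Form a reduced tree whose vertices are the root, the vertices $v_s$, and their pairwise last common ancestors. Join each non-root vertex to its nearest strict ancestor in this set, by an edge whose length is their distance. Then attach each slot $s$ to $v_s$ as a new leaf, by an edge of length zero. The reduced tree has at most $6n$ edges. By A.1, the joint law of the slots is obtained by starting from the law of $X_o$ and applying $Q^j$ along every edge of length $j$.

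On each edge write $Q^j=\Pi+\Delta_j$, and expand the product. In a given term, call an edge \emph{cut} if it carries $\Pi$ and \emph{kept} if it carries $\Delta_j$. The term is a product of signed measures, one for each connected component of kept edges. Its contribution to the expectation vanishes in three cases.
\begin{enumerate}
\item[(i)] The edge to some slot is cut. Then that argument of $\varphi_n$ is integrated against $\pi$.
\item[(ii)] A vertex that is not a slot has its incoming edge kept and all its outgoing edges cut. Then we use $\Delta_j1=0$.
\item[(iii)] A vertex has its incoming edge cut and exactly one outgoing edge kept. Then we use $\pi\Delta_j=0$.
\end{enumerate}
Consider a remaining term. The component of the root is the subtree spanned by the root and some set $B_0$ of slots. Every other component is either a single vertex that is not a slot, which contributes a factor one, or the subtree spanned by a set of at least two slots. Hence the term determines a configuration, and distinct remaining terms determine distinct configurations.

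Suppose that the component of a defect $B$ has $k$ edges. Its signed measure on the slots of $B$ has total variation norm at most $(2A)^k\lambda^{\ell(B)}$.

Now consider a link $\{s,s'\}$. Let $h$ and $h'$ be the distances from $v_s\wedge v_{s'}$ to $v_s$ and $v_{s'}$. By \eqref{eq:Delta}, its signed measure is
\[
\int\pi(dy)\,\Delta_h(y,\cdot)\otimes\Delta_{h'}(y,\cdot).
\]
This measure integrates $g(x)g'(x')$ to $\langle\Delta_hg,\Delta_{h'}g'\rangle_{L^2(\pi)}$. By \eqref{eq:L2}, it defines a bilinear form on $L^2(\pi)$ of norm at most $4A\,K(v_s,v_{s'})$. The component has at least two edges, and $4A\le(2A)^2$.

Fix the arguments in the defects and integrate over all the links. Operator norms on Hilbert spaces multiply under tensor products, also for Hilbert-valued functions. By \eqref{eq:section}, the absolute value of the result is at most
\[
4^r\binom{m-r}{n-r}^{-1}\prod_{\text{links}}4A\,K(v_s,v_{s'}).
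\]
Finally integrate over the defects. The accumulated power of $2A$ is at most the number of edges, which proves the lemma.
\end{proof}

\begin{remark}[Dependent siblings]\label{rem:sib}
Suppose that, given the earlier generations, different families of siblings are independent, the law of a family depends only on the state $x$ of the parent, and each child has law $Q(x,\cdot)$. The lemma then holds with $A/\lambda$ in place of $A$.

Indeed, on each edge of length $j\ge1$ retain the first step, taken jointly with the siblings, and expand only $Q^{j-1}=\Pi+\Delta_{j-1}$. Cases (i)--(iii) are unchanged, because $Q\Delta_{j-1}=\Delta_j$. Each kept edge loses at most a factor $1/\lambda$. For a link with $h,h'\ge1$, the signed measure is the integral of $\Delta_{h-1}\otimes\Delta_{h'-1}$ against a coupling of $\pi$ with itself. The Cauchy--Schwarz inequality, applied to the product of these couplings, gives the factor $4(A/\lambda)K(v_s,v_{s'})$ for each such link. The Markov structure is used nowhere else in the proof of Theorem~\ref{th:mse}.
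\end{remark}

The next lemma will allow us to sum over the positions of a defect.

\begin{lemma}\label{lem:tour}
Let $u_1,\dots,u_j$, with $j\ge2$, be vertices of a tree, not necessarily distinct, that span a subtree with $\ell$ edges. Then $u_2,\dots,u_{j-1}$ can be reordered so that
\[
\lambda^\ell\le K(u_1,u_j)\prod_{i=1}^{j-1}K(u_i,u_{i+1}).
\]
\end{lemma}

\begin{proof}
Walk from $u_1$ to $u_j$ along the path that joins them. At each vertex of this path, including its ends, make a depth-first excursion through every side branch of the spanned subtree. The walk has length $2\ell-d(u_1,u_j)$. List $u_2,\dots,u_{j-1}$ in the order of their first visits. Then
\[
d(u_1,u_j)+\sum_{i<j}d(u_i,u_{i+1})\le2\ell,
\]
which is the assertion.
\end{proof}

We now expand the second moment as
\[
\sum_{w,w'}p(w)p(w')\,\E\langle\varphi_n(X_w),\varphi_n(X_{w'})\rangle
\]
and apply Lemma~\ref{lem:config}. Fix a configuration. We first use the separation of each tuple, valid when $p(w)p(w')>0$. We then bound $p(w)p(w')$ by $4^n\prod_s\mu(v_s)$ and sum over all positions in the support of $\mu$. This sum factorizes over the blocks, as follows.

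\medskip\noindent
\textbf{Links.} Each link contributes $\sum_{u,v}\mu(u)\mu(v)K(u,v)=\cE$.

\medskip\noindent
\textbf{Defects other than $B_0$.} Such a block $B$, of size $j$, contains two slots of the same tuple. Fix two such slots and use them as the first and last points in Lemma~\ref{lem:tour}. By separation, $K(u_1,u_j)\le8n\cE$. Thus $\lambda^{\ell(B)}$ is at most $8n\cE$ times the sum of $\prod_{i<j}K(u_i,u_{i+1})$ over at most $j!$ orderings. By \eqref{eq:pot}, each of these products sums to $\cE^{j-1}$. The block contributes at most $8n\,j!\,\cE^j$.

\medskip\noindent
\textbf{The defect $B_0$.} Let $|B_0|=j\ge1$. Apply Lemma~\ref{lem:tour} with the root as both the first and the last point. This bounds $\lambda^{\ell(B_0)}$ by the sum, over $j!$ orderings, of
\[
K(o,u_1)\prod_{i<j}K(u_i,u_{i+1})\;K(u_j,o).
\]
Put $\gamma=\sum_u\mu(u)K(o,u)$. The triangle inequality gives $K(v,o)K(o,u)\le K(v,u)$. By \eqref{eq:pot}, it follows that $K(v,o)\le\cE/\gamma$ on the support of $\mu$. Use this for the last factor and then sum over $u_j,\dots,u_1$ in turn. Each ordering gives at most $(\cE/\gamma)\cE^{j-1}\gamma=\cE^j$. So $B_0$ contributes at most $j!\,\cE^j$. This is also true for $j=0$.

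\medskip
It remains to count configurations with a given $r$. There are $\binom nr^2$ choices for the slots in the defects, and $(n-r)!$ ways to link the others. By the exponential formula, the total contribution of all arrangements of $2r$ given slots into defects is at most
\[
\cE^{2r}(2r)!\;[x^{2r}]\;\frac1{1-x}\exp\Big(\frac{8nx^2}{1-x}\Big)\le\cE^{2r}(2r)!\,4^r\cdot2e^{4n}.
\]
Here $[x^{2r}]$ denotes the coefficient of $x^{2r}$, which we bounded by evaluating the series at $x=1/2$. Also, since $\binom mn\binom nr=\binom mr\binom{m-r}{n-r}$,
\[
\binom mn^2\binom nr^2(n-r)!\binom{m-r}{n-r}^{-1}
=\binom mr^2\binom{m-r}{n-r}(n-r)!\le\frac{m^{n+r}}{r!^2}.
\]
Combining these bounds with $(2r)!\le4^rr!^2$, we find
\[
\binom mn^2\E\Big\|\sum_wp(w)\varphi_n(X_w)\Big\|^2
\le2\cdot4^n(2A)^{6n}e^{4n}\sum_{r=0}^n64^r(m\cE)^{n+r}
\le4\,(256e^4A^6m\cE)^n.
\]
The last step uses $64m\cE\le1/2$. Since $256e^4<14000$, Proposition~\ref{prop:key} follows. \hfill$\Box$

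\section{Proof of the lower bound}\label{s:lower}

We use the following theorem of Lyons (1992); see also Benjamini, Pemantle and Peres (1995). Let the edges of a finite rooted tree be open independently with probability $\lambda$. The probability that the root is joined by an open path to a set $W$ of leaves is at most
\[
2\Big\{\min_\nu\sum_{u,v\in W}\nu(u)\nu(v)\lambda^{-|u\wedge v|}\Big\}^{-1},
\]
where $\nu$ ranges over probability vectors on $W$. If all vertices of $W$ have depth $J$, then $\lambda^{-|u\wedge v|}=\lambda^{-J}K(u,v)$. In that case
\begin{equation}\label{eq:lyons}
P(\text{the root is joined to }W)\le2\lambda^J\,\Cp(W).
\end{equation}

We also need to compare the capacity of a set with the capacities of its generations. We put $\Cp(\emptyset)=0$.

\begin{lemma}\label{lem:gen}
Let $s\ge1$ be an integer and let $W=\bigcup_jW_j$, where $W_j$ consists of vertices of depth $js$. Put $S=\sum_j\Cp(W_j)$. Then
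\[
\frac{1-\lambda^{s/2}}{1+\lambda^{s/2}}\;S\le\Cp(W)\le S.
\]
\end{lemma}

\begin{proof}
We may ignore empty sets $W_j$. A probability vector that gives mass $m_j$ to $W_j$ has energy at least $\sum_jm_j^2/\Cp(W_j)\ge1/S$. This proves the upper bound.

For the lower bound, let $\sigma_j$ be an equilibrium measure of $W_j$, rescaled to have mass $\Cp(W_j)$. By \eqref{eq:pot}, the potential $F_j(u)=\sum_v\sigma_j(v)K(u,v)$ equals one on the support of $\sigma_j$.

Let $u$ be any vertex of depth $js$, and let $u^*$ be a nearest point of that support. The distance within a generation is an ultrametric, so $d(u^*,v)\le d(u,v)$ for every $v$ in the support. Hence $F_j(u)\le F_j(u^*)=1$. If instead $u$ has depth $(j+i)s$, every path from $u$ to $W_j$ passes through the ancestor of $u$ at depth $js$. Hence $F_j(u)\le\lambda^{is/2}$.

It follows that $\sum_j\sigma_j$ has mass $S$ and energy at most $S(1+2\sum_{i\ge1}\lambda^{is/2})$. Normalizing it gives the lower bound.
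\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

\textbf{Step 1: Reduction to spaced generations.}
Let $s\ge1$ be the least integer with $\lambda^s\le1/2$. Then $\lambda^{s-1}>1/2$. Map each $v\in V$ to its nearest ancestor $v'$, possibly $v$ itself, whose depth is a multiple of $s$. Let $W$ be the image of $V$.

Since $d(v,v')\le s-1$, we have $K(u,v)\le2K(u',v')$. Lifting an equilibrium measure from $W$ to $V$ shows that $\Cp(W)\le2\,\Cp(V)$. With $W_j$ and $S$ as in Lemma~\ref{lem:gen}, we obtain
\begin{equation}\label{eq:S}
1\le S\le6\,\Cp(W)\le12\,\Cp(V).
\end{equation}
Let $J\ge0$ be the least integer with $\lambda^{J+1}\le1/(2S)$. Then $\lambda^J\ge1/(2S)$, so
\[
\rho:=\frac1{16S\lambda^J}\le\frac18.
\]

\medskip\noindent
\textbf{Step 2: A chain with a rare state.}
Put $J'=J+s-1$ and consider a chain $Z$ on $\{\dagger,0,1,\dots,J'\}$. Each edge is open with probability $\lambda$, independently. Along an open edge, $\dagger$ stays at $\dagger$ and $i$ moves to $\min(i+1,J')$. Along a closed edge, the new state is $0$ with probability $\rho$ and $\dagger$ otherwise, regardless of the old state.

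Two copies that use the same randomness agree after the first closed edge. So A.2 holds with $A=1$. The invariant law gives mass $\rho$ to the complement of $\dagger$. By \eqref{eq:S}, it gives the state $J'$ mass
\begin{equation}\label{eq:eps}
\rho\lambda^{J'}\ge\frac{\rho\lambda^J}2=\frac1{32S}\ge\frac1{384\,\Cp(V)}.
\end{equation}

Start $Z$ from its invariant law. We claim that
\begin{equation}\label{eq:unseen}
P(Z_v=J'\text{ for some }v\in V)\le1/4.
\end{equation}
By stationarity, we may extend the tree by a path above the root, so that all ancestors mentioned below exist. This changes neither the law of $Z_V$ nor any capacity.

Suppose that $Z_v=J'$. Then the $J'$ edges above $v$ are open, and no vertex on that path has state $\dagger$. In particular, the ancestor $z$ at distance $J$ above $v'$ has $Z_z\ne\dagger$ and is joined to $v'$ by an open path.

Fix $j$ with $W_j\neq\emptyset$. For a vertex $z$ lying $J$ generations above $W_j$, let $W_j(z)$ be the set of its descendants in $W_j$. The state $Z_z$ is independent of the edges below $z$. By \eqref{eq:lyons} and a union bound, the probability in \eqref{eq:unseen} is at most
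\[
2\rho\lambda^J\sum_jS_j,\qquad\text{where } S_j=\sum_z\Cp(W_j(z)).
\]
Mix the equilibrium measures of the nonempty sets $W_j(z)$ with weights $\Cp(W_j(z))/S_j$. For vertices in different sets we have $K\le\lambda^{J+1}$. Hence
\[
\frac1{\Cp(W_j)}\le\frac1{S_j}+\lambda^{J+1}\le\frac1{S_j}+\frac1{2\,\Cp(W_j)},
\]
so $S_j\le2\,\Cp(W_j)$. The probability is therefore at most $4\rho\lambda^JS=1/4$, which proves \eqref{eq:unseen}.

\medskip\noindent
\textbf{Step 3: Hiding the other states.}
Let $k=J'+1$ be the number of states of $Z$ other than $J'$. For a large integer $R$, put $\cX=\{*,1,\dots,kR\}$. Assign to each of these $k$ states a class of $R$ integers, using a uniformly random partition of $\{1,\dots,kR\}$. Assign the class $\{*\}$ to $J'$. Given $Z$, let the $X_v$ be independent, with $X_v$ uniform in the class of $Z_v$.

For each partition, $X$ is a stationary chain in $\cM(1,\lambda)$. By \eqref{eq:eps}, it satisfies $\mathcal H_1$. For the null hypothesis, take independent uniform states on $\{1,\dots,kR\}$.

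Let $P^\circ$ be the uniform law on tuples of distinct elements of $\{1,\dots,kR\}$ indexed by $V$. Under the null, and under the alternative averaged over partitions, the law of $X_V$ is invariant under permutations of $\{1,\dots,kR\}$. In both cases, by \eqref{eq:unseen}, the observed states are distinct and different from $*$ with probability at least $3/4-|V|^2/R$. Thus both laws dominate the measure $(3/4-|V|^2/R)P^\circ$.

It follows that the type I error and the average type II error of any test sum to at least $3/4-|V|^2/R$. This exceeds $2/3$ for large $R$. \hfill$\Box$

\section{Proofs for regular trees}\label{s:reg}

\subsection{Proof of Corollary~\ref{cor:reg}}

For $u,v$ in the last generation, put $h(u,v)=d(u,v)/2$. Then
\[
K(u,v)=(1-\lambda)\sum_{j\ge0}\lambda^j\,\mathbf 1\{h(u,v)\le j\}.
\]
The energy of a probability vector is therefore a positive combination of sums of squared masses of subtrees of equal height. Each such sum is minimized by the uniform vector. Hence
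\[
\frac1{\Cp(V)}=\frac1N\Big\{1+\Big(1-\frac1b\Big)\sum_{j=1}^L(b\lambda)^j\Big\},
\]
which proves the first assertion.

In the three regimes, the generation at depth $j$ thus has capacity of order $b^j$, $b^j/(j+1)$ and $\lambda^{-j}$, respectively. Each of these sequences has partial sums of the same order as the last term. Capacity is monotone in the set, so Lemma~\ref{lem:gen} with $s=1$ shows that the whole tree and its last generation have capacities of the same order. Theorem~\ref{th:main} completes the proof. \hfill$\Box$

\subsection{Proof of Proposition~\ref{prop:sim}}

We may assume that $m\ge4$. Let $\cX=\{1,\dots,R^3\}$, where $R\to\infty$ while the tree and $m$ stay fixed. Choose uniformly at random $R$ disjoint groups of $R$ states each, and let $\pi$ be uniform on their union.

Let each edge be open with probability $\lambda$, independently. Along an open edge, move to a uniform state in the current group. Along a closed edge, or from a state outside all groups, draw from $\pi$. Both moves preserve $\pi$, so the stationary chain belongs to $\cM(1,\lambda)$. Denote the set of open edges by $\omega$.

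Given $\omega$, the law of $X_V$, averaged over the choice of groups, is invariant under permutations of $\cX$. The $N$ observed states are distinct with probability at least $1-N^2/R$. Hence the joint law of $(\omega,X_V)$ is within $o(1)$ of a product law in total variation. Moreover, given the data, any particular unobserved state belongs to a group with probability at most $R^2/(R^3-N)=o(1)$.

A sample from $\pi^{\otimes m}$ falls in $m$ different groups with probability $1-o(1)$. The output of the given map therefore does so with probability at least $3/4-o(1)$. Up to an event of probability $o(1)$, it then consists of the states of $m$ different leaves, no two of which are joined by an open path. These leaves are selected from the data, and so asymptotically independently of $\omega$. Letting $R\to\infty$, we find a fixed set $F$ of $m$ leaves such that
\begin{equation}\label{eq:F}
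P(\text{no two leaves of $F$ are joined by an open path})\ge3/4.
\end{equation}
In particular, $m\le N$.

Let $h$ be the least integer with $b^{L-h}\le m/2$. Then $1\le h\le L$ and $b^h<2bN/m$. In each of the $b^{L-h}$ subtrees of height $h$, pair up all but at most one of the leaves of $F$, choosing a pairing of least total length. The connecting paths are edge-disjoint, since two paths that share an edge could be re-paired to shorten the total. We obtain at least $m/4$ edge-disjoint paths, each of length at most $2h$.

By \eqref{eq:F}, it follows that $\exp(-m\lambda^{2h}/4)\ge3/4$, so $m\lambda^{2h}\le2$. Since $\lambda^{2h}=b^{-2ah}\ge\{m/(2bN)\}^{2a}$, we get $m^{1+2a}\le2(2bN)^{2a}$. This implies $m\le4b\,N^{2a/(1+2a)}$. \hfill$\Box$

\end{document}
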